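\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dsg}{\mathcal{D}_{sg}}
\newcommand{\Dsgc}{\widetilde{\mathcal{D}}_{sg}}

\begin{document}

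\title[Singularities of varieties with a tilting complex]{On the singularities of projective varieties with a tilting complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated complete intersection singularity of a projective
variety with a tilting complex, or with a Kawamata decomposition, is a node if
the dimension is odd and a simple hypersurface singularity if the dimension is
even. In dimensions one and two, this holds for all isolated Gorenstein
singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This article is concerned with the following problem: which singularities can a
projective variety have, if its derived category is that of a
finite-dimensional algebra? More generally, we allow Kawamata decompositions,
in which derived categories of finite-dimensional algebras are glued to a
category of perfect complexes. Singular varieties of this kind are found
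\begin{itemize}
\item[-] among nodal curves, nodal quadrics and nodal threefolds,
\emph{cf.}~\cite{Burban}~\cite{KPS},
\item[-] among surfaces with cyclic quotient singularities, \emph{cf.}~\cite{KKS},
and weighted projective threefolds, \emph{cf.}~\cite{Kawamata}.
\end{itemize}
Kalck, Pavic and Shinder \cite{KPS} obtained global obstructions from negative
$K$-theory. The strongest local obstruction known to us is due to Kalck,
Klapproth and Pavic \cite{KKP}. It applies when the singularity category has a
cluster tilting object whose quiver has a loop or a $2$-cycle. They also show
that, among the \emph{simple} singularities of odd dimension, only the node can
occur. This left open whether the node is the only possible isolated
hypersurface singularity of odd dimension, even for terminal Gorenstein
threefolds.

In theorem~\ref{main}, we show that it is, over any algebraically closed field.
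We also exclude all isolated complete intersection singularities of higher
codimension, and we show that in even dimension only simple singularities are
possible. These statements follow from a local one, theorem~\ref{local}, which
uses neither a cluster tilting object nor a dg enhancement. In even dimension,
we exclude the types $D$ and $E$ for complex varieties with a tilting complex
under a vanishing hypothesis, which holds for rational surfaces. We do not know
whether these two types can be excluded in general.

The singularity category of an isolated Gorenstein singularity is Calabi-Yau.
If it comes from a finite-dimensional algebra $A$, we can move its duality to
the heart of the natural $t$-structure on $\cD^b(\modu A)$. There it becomes a
trace, and it has to vanish on nilpotent endomorphisms and on the tangent vectors
of formal deformations. The first fact settles the odd-dimensional case and the
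second one the even-dimensional case. The appendix contains what we need on
deformations of modules.

\section{Acknowledgments}
A similar point of view appears in Tabuada \cite{Tabuada}, who studies a Calabi-Yau
category by writing it as a Verdier quotient, transporting its duality to a
category with a $t$-structure, and passing to limits of towers in that category.
We do not use his theorem itself. Proposition~\ref{zero} is a variant of
Lenzing's argument on traces of nilpotent elements \cite{Lenzing}. The way we
find tubes in section~\ref{determination} is due to Dieterich \cite{Dieterich}.
Deforming rigid objects to a smoothing, as in the proof of theorem~\ref{main}~c),
is a known technique for surfaces, \emph{cf.}~\cite{TU}.

\section{Preliminaries}\label{preli}
We work over an algebraically closed field $k$. All categories and functors are
$k$-linear, and $\Sigma$ denotes the suspension functor.

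Let $A$ be a finite-dimensional algebra and $\modu A$ the category of its
finite-dimensional left modules. We write $\Dsg(A)$ for the quotient of
$\cD^b(\modu A)$ by the perfect complexes and $\Dsgc(A)$ for its idempotent
completion. Each object of $\Dsg(A)$ is isomorphic to a shift of a module. For
modules $Y$ and $N$, we have $Y\cong\Sigma^n\Omega^nY$ and
\begin{equation}\label{colim}
\Hom_{\Dsg(A)}(Y,N)=\operatorname{colim}_n\,\sHom_A(\Omega^nY,\Omega^nN)\,,
\end{equation}
\emph{cf.}~\cite{KV}~\cite{Beligiannis}. Suppose that $\Ext^i_A(Y,A)=0$ for all
$i>0$. Then the transition maps in (\ref{colim}) are bijective and
$\Ext^1_A(Y,N)=\sHom_A(\Omega Y,N)$. So for every module $N$, we get
\begin{equation}\label{compare}
\sHom_A(Y,N)\stackrel{\sim}{\to}\Hom_{\Dsg(A)}(Y,N)\,,\quad
\Ext^1_A(Y,N)\stackrel{\sim}{\to}\Hom_{\Dsg(A)}(Y,\Sigma N)\,.
\end{equation}

\begin{definition}\label{realized}
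A triangulated category $\cC$ is \emph{realized by $A$} if
\begin{itemize}
\item[a)] $\cC$ is triangle equivalent to a direct factor of $\Dsgc(A)$, with
which we identify it, and
\item[b)] each object of $\cC$ is a direct summand, in $\Dsgc(A)$, of a bounded
complex $Y$ such that $\Hom_{\cD^b(\modu A)}(Y,\Sigma^iA)=0$ for $i\gg0$.
\end{itemize}
\end{definition}

\begin{remark}\label{module}
Condition b) is automatic if $A$ is Iwanaga-Gorenstein. It implies that each
object of $\cC$ has a shift isomorphic to a module for which (\ref{compare})
holds. Indeed, a high syzygy $Y'$ of the complex $Y$ satisfies
$\Ext_A^{i}(Y',A)=0$ for $i>0$. By (\ref{compare}), the idempotents of $Y'$ in
$\Dsg(A)$ lift to the finite-dimensional algebra $\End_A(Y')$.
\end{remark}

\begin{definition}
A \emph{trace of degree $n$} on a triangulated category is a family of linear
forms $t_X:\Hom(X,\Sigma^nX)\to k$ such that
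$$t_X(g\circ f)=t_Y(\Sigma^nf\circ g)$$
for all $f:X\to Y$ and $g:Y\to\Sigma^nX$.
\end{definition}

Traces can be pulled back along triangle functors. In particular, a trace on a
direct factor of $\Dsgc(A)$ extends to $\Dsgc(A)$ through the projection, and
then induces a trace on $\cD^b(\modu A)$. We denote all three by the same letter.

Let now $R$ be a complete local Gorenstein $k$-algebra with residue field $k$
and of dimension $d\geq1$. We suppose that
\begin{itemize}
\item[-] $R$ is not regular and has an isolated singularity, and
\item[-] $R$ is a complete intersection or $d\leq2$.
\end{itemize}
Let $\cC_R$ be the stable category of maximal Cohen-Macaulay $R$-modules. It is
equivalent to the singularity category of $R$, see \cite{Buchweitz}. We will
use the following facts.
\begin{itemize}
\item[(F1)] The category $\cC_R$ is $\Hom$-finite, Krull-Schmidt and
$(d-1)$-Calabi-Yau \cite{Auslander}. So it has a trace $\mathrm{tr}$ of degree
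$d-1$ such that $(f,g)\mapsto\mathrm{tr}_X(g\circ f)$ is a perfect pairing
between $\Hom(X,Y)$ and $\Hom(Y,\Sigma^{d-1}X)$. The almost split sequence ending
in a non free indecomposable $X$ yields an almost split triangle
$$\Sigma^{d-2}X\to E\to X\to\Sigma^{d-1}X\,.$$
\item[(F2)] The Auslander-Reiten quiver of $R$ is locally finite. If the
multiplicities of the modules in one of its components are bounded, then this
component is finite and is the whole quiver, so that $R$ has finite
Cohen-Macaulay type \cite[Ch.~5 and~6]{Yoshino}.
\item[(F3)] If $R$ has finite Cohen-Macaulay type, it is a hypersurface
\cite{Herzog}, and this hypersurface is simple, \emph{i.e.}\ of type $A$, $D$ or
$E$ \cite{BGS}~\cite{GK}.
\item[(F4)] If $R$ is a complete intersection of embedding codimension $c$, the
Eisenbud operators are commuting natural transformations
$\chi_1,\ldots,\chi_c:\mathrm{id}\to\Sigma^2$ on $\cD^b(\modu R)$, compatible
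with $\Sigma$, and $\Ext^*_R(k,k)$ is free of finite rank over
$k[\chi_1,\ldots,\chi_c]$, \emph{cf.}~\cite{AI}~\cite{Sjodin}.
\item[(F5)] If $R=k[[x_0,\ldots,x_d]]/(f)$, then $\chi_1$ is invertible on
$\cC_R$, and $\End_{\cC_R}(k)$ is the even Clifford algebra of the quadratic part
of $f$, \emph{cf.}~\cite{Sjodin}~\cite{Dyckerhoff}.
\end{itemize}
The ring $R$ is a \emph{node} if it is a hypersurface and the polar form of the
quadratic part of $f$ is non-degenerate. A \emph{stable component} is a
connected component of the Auslander-Reiten quiver with the vertex $R$ removed.

\section{Traces of degree zero}

\begin{proposition}\label{zero}
Every trace $t$ of degree $0$ on $\Dsgc(A)$ vanishes on the nilpotent
endomorphisms.
\end{proposition}

\begin{proof}
Let $\varphi$ be a nilpotent endomorphism of $X$. Extending $\varphi$ by zero on
a complementary summand does not change its trace, so we can assume that $X$
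lies in $\Dsg(A)$. By (\ref{colim}), the pair $(X,\varphi)$ is isomorphic to
$(\Sigma^nY,\Sigma^n\psi)$, where $\psi$ is an endomorphism of a module $Y$.
After pulling $t$ back along $\Sigma^n$, we can assume that $n=0$.

Let $Y_j$ be the image of $\psi^j$ in $\modu A$ and $\psi_j$ the restriction of
$\psi$ to $Y_j$. We have $\psi_j=i\circ p$, where $p:Y_j\to Y_{j+1}$ is induced
by $\psi$ and $i$ is the inclusion. Since $p\circ i=\psi_{j+1}$, we obtain
$$t(\psi)=t(\psi_1)=t(\psi_2)=\cdots\,.$$
By Fitting's lemma, for $j\gg0$, the pair $(Y_j,\psi_j)$ is a direct summand of
$(Y,\psi)$ and $\psi_j$ is an automorphism. In $\Dsg(A)$, the morphism $\psi_j$
is then both nilpotent and invertible. So $Y_j$ vanishes in $\Dsg(A)$ and
$t(\psi_j)=0$.
\end{proof}

\section{Traces of degree one}
Let $\cC$ be a $\Hom$-finite Krull-Schmidt triangulated category. A \emph{tube}
in $\cC$ is a sequence $X_1,X_2,\ldots$ of pairwise non isomorphic indecomposable
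objects which fit into almost split triangles
$$X_j\to X_{j+1}\oplus X_{j-1}\to X_j\stackrel{\xi_j}{\longrightarrow}\Sigma X_j\,,
\qquad j\geq1\,,$$
where $X_0=0$. We say that a morphism $X\to\Sigma X$ is \emph{almost split} if it
is the third morphism of an almost split triangle. Such a morphism is unique up
to a non zero scalar.

\begin{proposition}\label{one}
Suppose that $\cC$ is realized by $A$ and let $t$ be a trace of degree $1$ on
$\cC$. Then there is no tube in $\cC$ such that $t(\xi_j)\neq0$ for all $j$.
\end{proposition}

We argue by contradiction, and turn such a tube into a formal deformation of an
$A$-module. By remark~\ref{module}, after shifting the tube and the trace, we can
assume that $X_1$ is a module $Y$ for which (\ref{compare}) holds.

We use the notation of the appendix. A deformation of $Y$ of order $N$ yields
modules $Y_0=0$, $Y_1=Y,\ldots,Y_N$ and triangles
\begin{gather}
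Y_{j-1}\stackrel{u}{\longrightarrow}Y_j\stackrel{\pi_j}{\longrightarrow}Y
\stackrel{\varepsilon_j}{\longrightarrow}\Sigma Y_{j-1}\,,\label{tri1}\\
Y\stackrel{\iota_j}{\longrightarrow}Y_j\stackrel{p}{\longrightarrow}Y_{j-1}
\longrightarrow\Sigma Y\label{tri2}
\end{gather}
in $\Dsg(A)$. In particular, all the $Y_j$ lie in $\cC$. For $1\leq j<N$,
lemma~\ref{pullback} gives a further triangle
\begin{equation}\label{tri3}
Y_j\xrightarrow{(u,-p)}Y_{j+1}\oplus Y_{j-1}\xrightarrow{(p,u)}Y_j
\xrightarrow{\varepsilon_{j+1}\circ\pi_j}\Sigma Y_j\,.
\end{equation}
We call the deformation \emph{good} if (\ref{tri3}) is almost split in $\cC$ for
all $1\leq j<N$. In this case, the Krull-Schmidt property and an induction on $j$
show that $Y_j\cong X_j$ in $\cC$ for all $j\leq N$.

\begin{lemma}\label{factor}
Consider a good deformation of order $N\geq2$ and let $0\leq j\leq N-1$. Then
each non invertible morphism $g:Y_j\to Y_{N-1}$ of $\cC$ factors through
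$u:Y_j\to Y_{j+1}$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Let $j\geq1$. Since (\ref{tri3}) is almost split, we
have $g=g_1u+g_2p$ with $g_1:Y_{j+1}\to Y_{N-1}$ and $g_2:Y_{j-1}\to Y_{N-1}$.
The objects $Y_{j-1}$ and $Y_{N-1}$ are not isomorphic in $\cC$, so $g_2=g_3u$ by
induction. As $up=pu$, we get $g=(g_1+g_3p)u$.
\end{proof}

\begin{lemma}\label{step}
Each good deformation of order $N\geq1$ extends to a good deformation of order
$N+1$.
\end{lemma}

\begin{proof}
By (\ref{compare}) and lemma~\ref{extend}, it suffices to find a morphism
$\varepsilon:Y\to\Sigma Y_N$ of $\cC$ such that $\varepsilon\circ\pi_N$ is almost
split and $\Sigma p\circ\varepsilon=\varepsilon_N$. For $N=1$, we take
$\varepsilon=\xi_1$.

Let $N\geq2$ and let $\xi:Y_N\to\Sigma Y_N$ be almost split. The objects
$Y_{N-1}$ and $Y_N$ are indecomposable and not isomorphic in $\cC$. Hence
$u:Y_{N-1}\to Y_N$ is not a retraction and $p:Y_N\to Y_{N-1}$ is not a section,
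so that
$$\xi\circ u=0\qquad\mbox{and}\qquad\Sigma p\circ\xi=0\,.$$
By the first equality and (\ref{tri1}), we have $\xi=\varepsilon\circ\pi_N$ for
some $\varepsilon:Y\to\Sigma Y_N$. By the second one,
$(\Sigma p\circ\varepsilon)\circ\pi_N=0$. Using (\ref{tri1}) again, we find an
endomorphism $\beta$ of $Y_{N-1}$ in $\cC$ such that
$$\Sigma p\circ\varepsilon=\Sigma\beta\circ\varepsilon_N\,.$$
Write $\beta=a+\beta'$, where $a\in k$ and $\beta'$ is not invertible. By
lemma~\ref{factor}, $\beta'$ factors through $u$, and
$\Sigma u\circ\varepsilon_N=0$ by (\ref{tri1}). Therefore
$\Sigma p\circ\varepsilon=a\,\varepsilon_N$.

Suppose that $a=0$. By (\ref{tri2}), we then have
$\varepsilon=\Sigma\iota_N\circ\gamma$ for some $\gamma:Y\to\Sigma Y$. Since
$N\geq2$, the composition $\pi_N\circ\iota_N$ vanishes, and so
$$t(\xi)=t(\Sigma\iota_N\circ\gamma\circ\pi_N)=t(\gamma\circ\pi_N\circ\iota_N)=0\,.$$
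This contradicts the assumption on the tube. Thus $a\neq0$, and the morphism
$a^{-1}\varepsilon$ has the required properties.
\end{proof}

\begin{proof}[Proof of proposition~\ref{one}]
Applying lemma~\ref{step} repeatedly and passing to the limit, we obtain a formal
deformation of $Y$ whose tangent class $\varepsilon_2$ is almost split in $\cC$.
So $t(\varepsilon_2)\neq0$. This contradicts proposition~\ref{tangent}, applied
to the trace induced on $\cD^b(\modu A)$.
\end{proof}

\section{Determination of the singularity}\label{determination}
Let $R$ be as in section~\ref{preli}. Put $\delta=0$ if $d$ is odd and $\delta=1$
if $d$ is even.

\begin{lemma}\label{periodic}
There are a trace $t$ of degree $\delta$ on $\cC_R$ and a thick subcategory
$\cP\subset\cC_R$ with the following properties.
\begin{itemize}
\item[a)] For $X\in\cP$, we have $\Sigma^{d-1}X\cong\Sigma^\delta X$, and
$(\varphi,\eta)\mapsto t(\eta\circ\varphi)$ is a perfect pairing between
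$\End(X)$ and $\Hom(X,\Sigma^\delta X)$.
\item[b)] The indecomposables of $\cP$ form a union of stable components. If
$\cP\neq\cC_R$, there are infinitely many of these components.
\end{itemize}
\end{lemma}

\begin{proof}
For $d\leq2$, take $t=\mathrm{tr}$ and $\cP=\cC_R$. Otherwise, $R$ is a complete
intersection. Write $d-1=2e+\delta$ and put
$$t_X(\eta)=\mathrm{tr}_X(\chi_1^e\circ\eta)\,,\qquad\eta:X\to\Sigma^\delta X\,.$$
This is a trace because $\chi_1$ is natural. Let $\cP$ be the thick subcategory
of the objects on which $\chi_1$ is invertible. Then a) follows from (F1). By
(F1) again, if one end term of an almost split triangle lies in $\cP$, then so do
its other terms. This gives the first assertion of b).

If $c=1$, then $\cP=\cC_R$ by (F5). Suppose that $c\geq2$. For $\lambda\in k$,
let $K_\lambda\in\cD^b(\modu R)$ be obtained from the residue field by taking
successively the cones of
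$$\chi_2-\lambda\chi_1,\ \chi_3,\ \ldots,\ \chi_c\,.$$
By (F4), this is a regular sequence on $\Ext^*_R(k,k)$. So up to a shift,
$\Ext^*_R(K_\lambda,k)$ is the quotient of $\Ext_R^*(k,k)$ by this sequence. It
is a non zero free $k[\chi_1]$-module of finite rank. It follows that $K_\lambda$
is not perfect and that the cone of $\chi_1$ on $K_\lambda$ is perfect. In other
words, $K_\lambda$ is a non zero object of $\cP$. Moreover,
$\chi_2-\lambda\chi_1$ has square zero on the first cone, and so it is nilpotent
on $K_\lambda$.

Now $z=\chi_1^{-1}\chi_2$ is an endomorphism of the identity functor of $\cP$. It
has a single eigenvalue on each indecomposable. Two indecomposables linked by a
non zero morphism have the same eigenvalue, so the eigenvalue is constant on each
stable component. On the summands of $K_\lambda$, it equals $\lambda$. Since $k$
is infinite, b) follows.
\end{proof}

\begin{lemma}\label{tube}
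If $d$ is even and $R$ is not of finite Cohen-Macaulay type, then $\cC_R$
contains a tube whose objects lie in $\cP$.
\end{lemma}

\begin{proof}
We first find a stable component $\Gamma$ in $\cP$ on which the multiplicity $m$
is unbounded. By (F2), the vertex $R$ has finitely many neighbours, and $m$ is
unbounded on every component of the Auslander-Reiten quiver. If $\cP=\cC_R$, we
consider the component of $R$. It consists of $R$ and finitely many stable
components, and one of these will do. If $\cP\neq\cC_R$, lemma~\ref{periodic}~b)
provides a stable component in $\cP$ containing no neighbour of $R$. It is then a
component of the whole quiver.

By lemma~\ref{periodic}~a), the almost split sequence ending in a vertex $X$ of
$\Gamma$ has the form $0\to X\to E_X\to X\to0$. For $X'\in\Gamma$, let $a(X,X')$
be the number of summands of $E_X$ isomorphic to $X'$. This is the dimension of
the space of irreducible maps from $X'$ to $X$, and also that of the space of
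irreducible maps from $X$ to $X'$. So $a$ is the adjacency matrix of a connected,
locally finite graph. The additivity of $m$ gives
$$\sum_{X'\in\Gamma}a(X,X')\,m(X')\leq2\,m(X)\,.$$
By \cite{HPR}, a connected, locally finite graph without loops which carries an
unbounded positive integer-valued function satisfying this inequality is the
half line $A_\infty$. If our graph had a loop, its bipartite double cover would
be connected and without loops, hence equal to $A_\infty$. This is impossible,
because $A_\infty$ has no non trivial automorphism. So the graph is $A_\infty$,
which means that $\Gamma$ is a tube.
\end{proof}

\begin{theorem}\label{local}
Suppose that $\cC_R$ is realized by a finite-dimensional algebra.
\begin{itemize}
\item[a)] If $d$ is odd, then $R$ is a node.
\item[b)] If $d$ is even, then $R$ is a simple hypersurface singularity.
\end{itemize}
\end{theorem}

\begin{proof}
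Let $t$ and $\cP$ be as in lemma~\ref{periodic}.

a) Let $X\in\cP$ and $\varphi\in\rad\End(X)$. For each $\eta\in\End(X)$, the
composition $\eta\circ\varphi$ is nilpotent, so $t(\eta\circ\varphi)=0$ by
proposition~\ref{zero}. Since the pairing is perfect, $\varphi=0$. Hence
$\End(X)$ is semisimple for all $X\in\cP$.

If $X\in\cP$ is indecomposable, the third morphism $X\to\Sigma^{d-1}X\cong X$ of
its almost split triangle is non zero and therefore invertible. So the middle
term of the almost split sequence ending in $X$ is free, and $X$ is a neighbour
of $R$. By (F2), $\cP$ has only finitely many indecomposables. By
lemma~\ref{periodic}~b), we conclude that $\cP=\cC_R$ and that $R$ has finite
Cohen-Macaulay type. By (F3), we have $R=k[[x_0,\ldots,x_d]]/(f)$.

Let $q$ be the quadratic part of $f$ and $C_0\oplus C_1$ its Clifford algebra. By
(F5) and the above, $C_0$ is semisimple. Suppose that the polar form of $q$ has a
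non zero kernel. This kernel contains a vector $v\neq0$ with $q(v)=0$. This is
clear if the characteristic is not $2$. In characteristic $2$, the polar form is
alternating and $d+1$ is even, so the kernel has dimension at least $2$ and $q$
has a non trivial zero on it. The vector $v$ has square zero and anticommutes
with all vectors. Thus $vC_1$ is an ideal of $C_0$ of square zero, and it is non
zero because $d+1\geq2$. This contradiction shows that $R$ is a node.

b) Let $X\in\cP$ be indecomposable and let $\xi:X\to\Sigma X$ be almost split. We
have $\xi\neq0$ and $\xi\circ\rad\End(X)=0$. As $\End(X)=k\oplus\rad\End(X)$ and
the pairing is perfect, we get $t(\xi)\neq0$. By proposition~\ref{one}, no tube of
$\cC_R$ lies in $\cP$. By lemma~\ref{tube}, $R$ has finite Cohen-Macaulay type,
and we conclude by (F3).
\end{proof}

\begin{remark}
The proof of a) does not use condition b) of definition~\ref{realized}. The
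converse of a) holds: by Kn\"orrer periodicity, the category $\cC_R$ of a node of
odd dimension is the stable category of the algebra with radical square zero
whose quiver is an oriented $2$-cycle. Similarly, the singularity $A_n$ of even
dimension is realized by $k[x]/(x^{n+1})$.
\end{remark}

\section{The main theorem}
Let $V$ be a projective variety over $k$ of pure dimension $d\geq1$, possibly
reducible.

\begin{definition}[\emph{cf.}~\cite{KPS}]
A \emph{Kawamata decomposition} of $V$ is a semiorthogonal decomposition into
admissible subcategories
$$\cD^b(\coh V)=\langle\cA_0,\cA_1,\ldots,\cA_r\rangle\,,$$
where $\cA_0$ consists of perfect complexes and, for $i\geq1$, the category
$\cA_i$ is triangle equivalent to $\cD^b(\modu A_i)$ for a finite-dimensional
algebra $A_i$.
\end{definition}

A \emph{tilting complex} on $V$ is a perfect complex $T$ which generates the
perfect complexes as a thick subcategory and satisfies $\Hom(T,\Sigma^iT)=0$ for
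$i\neq0$. It induces an equivalence $\cD^b(\coh V)\simeq\cD^b(\modu\End(T)^{op})$,
and hence a Kawamata decomposition.

\begin{theorem}\label{main}
Suppose that $V$ has a Kawamata decomposition. Let $x$ be an isolated singular
point of $V$. Suppose that $\cO_{V,x}$ is a complete intersection, or that it is
Gorenstein and $d\leq2$.
\begin{itemize}
\item[a)] If $d$ is odd, then $x$ is a node.
\item[b)] If $d$ is even, then $x$ is a simple hypersurface singularity.
\item[c)] Suppose moreover that $d$ is even, $k=\mathbb{C}$, all singular points
of $V$ satisfy the hypotheses made on $x$, the variety $V$ has a tilting complex
and $\mathrm{H}^2(V,\Theta_V)=0$, where $\Theta_V$ is the tangent sheaf. Then $x$
is of type $A$.
\end{itemize}
\end{theorem}

In a) and b), nothing is assumed about the other singular points of $V$.

\begin{proof}
Let $R$ be the completion of $\cO_{V,x}$ and $\cC=\cC_R$. For a) and b), it is
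enough by theorem~\ref{local} to show that $\cC$ is realized by
$A_1\times\cdots\times A_r$.

Let $\Dsg(V)$ be the quotient of $\cD^b(\coh V)$ by the perfect complexes and
$\Dsgc(V)$ its idempotent completion. By \cite{Orlov2}, \emph{cf.}\ also
\cite{KMV}, the latter is also the idempotent completion of the analogous
quotient formed with the complexes supported on the singular locus, and the
complexes supported at $x$ contribute the category $\cC$. Since $x$ is isolated,
$\cC$ is a direct factor of $\Dsgc(V)$.

Recall from section~1 of \cite{Orlov1} that the perfect complexes on $V$ are the
objects $P$ such that $\bigoplus_n\Hom(P,\Sigma^nM)$ is finite-dimensional for
each $M\in\cD^b(\coh V)$, and that a decomposition into admissible subcategories
passes to the quotients by such objects. So we obtain a semiorthogonal
decomposition
$$\Dsgc(V)=\langle\Dsgc(A_1),\ldots,\Dsgc(A_r)\rangle\,.$$
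Its components are closed under direct summands. Hence
$\cC_i=\cC\cap\Dsgc(A_i)$ is a direct factor of $\Dsgc(A_i)$, and the $\cC_i$
form a semiorthogonal decomposition of $\cC$. By the Calabi-Yau property (F1),
they are pairwise orthogonal. Thus $\cC=\cC_1\times\cdots\times\cC_r$, which
proves condition a) of definition~\ref{realized}.

Let $X\in\cC_i$. The object $X\oplus\Sigma X$ is the cone of an idempotent of
$\Dsg(A_i)$, so it is the image of some $Y\in\cA_i$. As a complex on $V$, the
object $Y$ is perfect away from $x$. Since $V$ is Gorenstein near $x$, we have
$\Hom(Y,\Sigma^nP)=0$ for each perfect complex $P$ and all $n\gg0$. This applies
to the complex corresponding to the free module $A_i$, which is perfect by the
above criterion because the inclusion of $\cA_i$ has a right adjoint. So
condition b) of definition~\ref{realized} holds too. This proves a) and b).

For c), we deform $V$ together with its tilting complex $T$. The space
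$\mathrm{H}^2(V,\cO_V)$ is a direct summand of the Hochschild homology of $V$ in
degree $-2$. This homology is that of the algebra $\End(T)$, see
\cite{Keller2}, so it vanishes. By b), $V$ has only simple hypersurface
singularities. Since $\mathrm{H}^2(V,\Theta_V)=0$, the deformations of $V$ are
unobstructed and map smoothly onto those of its singular points. Since
$\mathrm{H}^2(V,\cO_V)=0$, an ample line bundle extends to them. So there is a
flat projective family $\mathcal{V}\to B$ over a smooth pointed variety, with
central fibre $V$, which induces a submersion onto the product of the versal
deformation spaces of the singular points. In what follows, we replace $B$ by an
\'etale neighbourhood of the base point whenever necessary.

As $T$ has no self-extensions in negative degrees or in degree $2$, it extends to
a perfect complex $\mathcal{T}$ on $\mathcal{V}$, see \cite{Lieblich}. By base
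change, its derived endomorphism algebra is an algebra $\mathcal{E}$ concentrated
in degree $0$ and locally free over $B$. For $0\leq j\leq d$, the complex of
$\mathcal{E}$-modules $M_j=\mathrm{RHom}(\mathcal{T},\cO(j))$ is perfect on the
central fibre, and the evaluation
$M_j\otimes^{\mathbb{L}}_{\mathcal{E}}\mathcal{T}\to\cO(j)$ is invertible there.
Here $\cO(1)$ is relatively very ample. By Nakayama's lemma, both properties hold
nearby. Since these $\cO(j)$ generate the perfect complexes on each fibre, the
restriction $T_b$ of $\mathcal{T}$ is a tilting complex on each fibre $V_b$.

Suppose that $V_b$ is smooth. Then $\End(T_b)$ has finite global dimension. Its
Cartan matrix is invertible, and the total dimension of its Hochschild homology
is its number of simple modules \cite{Keller1}. By the theorems of
Hirzebruch-Riemann-Roch and Hochschild-Kostant-Rosenberg, the Chern characters of
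the non isomorphic indecomposable summands of $T_b$ therefore form a basis of
$\mathrm{H}^*(V_b,\mathbb{Q})$. The decomposition of $\mathcal{T}$ into
indecomposables on the geometric generic fibre spreads out over a finite \'etale
cover of a dense open subset $B^\circ\subset B$, with indecomposable summands on
all fibres. So the monodromy over $B^\circ$ permutes this basis.

If $x$ is of type $D$ or $E$, its Dynkin diagram contains $D_4$. For
$b\in B^\circ$ close to the base point, we then have four vanishing cycles in
$\mathrm{H}^d(V_b,\mathbb{Q})$ whose intersection matrix is, up to sign, the
Cartan matrix of $D_4$. Since $d$ is even, the Picard-Lefschetz formula
\cite{AGV} shows that the reflections $\sigma_0,\ldots,\sigma_3$ in these cycles
are monodromy operators. The corresponding loops can be chosen in $B^\circ$,
whose complement has real codimension at least $2$. A reflection which permutes
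a basis is a transposition. Let $\sigma_0$ correspond to the central vertex. The
transpositions $\sigma_1,\sigma_2,\sigma_3$ are distinct and commute, so their
supports are pairwise disjoint. None of them commutes with $\sigma_0$, so each of
these three supports meets that of $\sigma_0$. But the support of $\sigma_0$ has
only two elements. This contradiction proves c).
\end{proof}

\begin{corollary}
Let $k=\mathbb{C}$.
\begin{itemize}
\item[a)] A projective threefold with terminal Gorenstein singularities which has
a Kawamata decomposition has only nodes.
\item[b)] A normal, rational, Gorenstein projective surface with a tilting complex
has only singularities of type $A$.
\end{itemize}
\end{corollary}

\begin{proof}
Terminal Gorenstein singularities of dimension three are isolated hypersurface
singularities \cite{Reid}, which gives a). In b), the singularities are rational
double points by theorem~\ref{main}~b). By \cite{BW}, the space
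$\mathrm{H}^2(V,\Theta_V)$ is then the same for $V$ and for its minimal
resolution. It vanishes for a smooth rational surface, so theorem~\ref{main}~c)
applies.
\end{proof}

\begin{remark}
For $d\geq3$, one cannot replace `complete intersection' by `Gorenstein' in
theorem~\ref{main}. Indeed, the threefold $\mathbb{P}(1,1,1,3)$ has a tilting
bundle \cite{Kawamata}.
\end{remark}

\appendix

\section{Deformations of modules}
Let $A$ be a finite-dimensional algebra and $Y$ an $A$-module, given by a vector
space $W$ and an algebra morphism $\rho_0:A\to\End_k(W)$. A \emph{deformation of
order $N$} of $Y$ is an algebra morphism
$$\rho=\rho_0+s\rho_1+\cdots+s^{N-1}\rho_{N-1}:A\longrightarrow\End_k(W)[s]/(s^N)\,.$$
A \emph{formal deformation} is defined in the same way, using $\End_k(W)[[s]]$.
For $j\leq N$, we write $Y_j$ for the $A$-module $W[s]/(s^j)$. We denote by
$p:Y_j\to Y_{j-1}$ the projection and by $u:Y_{j-1}\to Y_j$ the multiplication by
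$s$, so that $up=pu$. Put $\pi_j=p^{j-1}:Y_j\to Y$ and
$\iota_j=u^{j-1}:Y\to Y_j$. We have exact sequences
$$0\to Y_{j-1}\stackrel{u}{\longrightarrow}Y_j\stackrel{\pi_j}{\longrightarrow}Y\to0\,,
\qquad
0\to Y\stackrel{\iota_j}{\longrightarrow}Y_j\stackrel{p}{\longrightarrow}Y_{j-1}\to0\,.$$
Let $\varepsilon_j\in\Ext^1_A(Y,Y_{j-1})$ be the class of the first one. We call
$\varepsilon_2\in\Ext^1_A(Y,Y)$ the \emph{tangent class} of the deformation.

For modules $M$ and $M'$, we view $\Ext^1_A(M,M')$ as the space of derivations
$A\to\Hom_k(M,M')$ modulo the inner ones. Then $\varepsilon_j$ is the class of
$$\gamma_j=\rho_1+s\rho_2+\cdots+s^{j-2}\rho_{j-1}\,.$$

\begin{lemma}\label{pullback}
For $1\leq j<N$, the pullback of $\varepsilon_{j+1}$ along $\pi_j$ is the class of
the exact sequence
$$0\to Y_j\xrightarrow{(u,-p)}Y_{j+1}\oplus Y_{j-1}\xrightarrow{(p,u)}Y_j\to0\,.$$
\end{lemma}

\begin{proof}
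The map $(y,y')\mapsto(y,py+uy')$ is an isomorphism from $Y_{j+1}\oplus Y_{j-1}$
to the fibre product $Y_{j+1}\times_YY_j$. It takes $(uy,-py)$ to $(uy,0)$.
\end{proof}

\begin{lemma}\label{extend}
Let $\rho$ be a deformation of order $N$. Let $\varepsilon\in\Ext^1_A(Y,Y_N)$ be a
class whose image under $p$ is $\varepsilon_N$. Then $\rho$ extends to a
deformation of order $N+1$ such that $\varepsilon_{N+1}=\varepsilon$.
\end{lemma}

\begin{proof}
Since $p$ is surjective, inner derivations lift along $p$. So we can represent
$\varepsilon$ by a derivation $\gamma:A\to\Hom_k(Y,Y_N)=\End_k(W)[s]/(s^N)$ such
that $p\gamma=\gamma_N$. The map $\rho'=\rho_0+s\gamma$ is defined modulo
$s^{N+1}$ and reduces to $\rho$ modulo $s^N$. For $a,b\in A$, we have
$$\rho'(a)\rho'(b)=\rho_0(ab)+s\bigl(\gamma(a)\rho_0(b)+\rho(a)\gamma(b)\bigr)
=\rho'(ab)\,.$$
Moreover $\gamma(1)=0$. So $\rho'$ is the required deformation.
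\end{proof}

\begin{proposition}\label{tangent}
Every trace $t$ of degree $1$ on $\cD^b(\modu A)$ vanishes on the tangent class of
each formal deformation.
\end{proposition}

\begin{proof}
We use induction on the dimension of $W$, which we can assume to be positive. Let
$L$ be the $A[[s]]$-submodule of $W[[s]]$ formed by the elements annihilated by
$\rad A$. It is non zero, since $\rad A$ is nilpotent. The quotient $W[[s]]/L$ has
no $s$-torsion, so $L$ is a direct summand over $k[[s]]$. As $A/\rad A$ is a
product of matrix algebras over $k$, the module $L$ is a direct sum of modules
$S[[s]]$, where $S$ is a simple $A$-module. We choose one of these summands.

We can conjugate $\rho$ by an element of $1+s\End_k(W)[[s]]$, since this changes
$\rho_1$ only by an inner derivation. So we can assume that $S$ is a submodule of
$Y$, that the chosen summand is $S[[s]]\subset W[[s]]$, and that $\rho_i(a)$
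vanishes on $S$ for all $a\in A$ and $i\geq1$. Then $\rho$ induces a formal
deformation of $\overline{Y}=Y/S$. Let $\overline{\varepsilon}_2$ be its tangent
class and let $g:Y\to\overline{Y}$ be the projection. The map $\rho_1$ factors
through a derivation $A\to\Hom_k(\overline{Y},Y)$, whose class
$\eta:\overline{Y}\to\Sigma Y$ satisfies
$$\varepsilon_2=\eta\circ g\qquad\mbox{and}\qquad
\overline{\varepsilon}_2=\Sigma g\circ\eta\,.$$
Hence $t(\varepsilon_2)=t(\overline{\varepsilon}_2)$, which vanishes by induction.
\end{proof}

\end{document}
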